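\documentclass[prb,amsmath,amssymb,twocolumn,floatfix]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Exact Mapping and Critical Points of the Planck's Quantum-Driven Integer Quantum Hall Transition in the Spin-$1/2$ Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-$1/2$ quantum kicked rotor (QKR) passes through a sequence of delocalization transitions as the effective Planck constant $h_e$ is varied. Their identification with integer quantum Hall (IQH) plateau transitions has rested on field theory and on a fitted exponent. In this work, we make the identification exact in the flat-band limit of the usual kick. For every lattice size and kinetic term, the rotor is mapped onto a single Chern band with Cauchy disorder, at filling factor $h_e^{-1}$ modulo $1$. The two models have the same localization length, and hence the same critical exponent $\nu$. We also prove that every half-integer $h_e^{-1}$ is critical: the diffusion rate in the two-dimensional momentum space obeys $\sum_t D(t)/t=\infty$, even for a deterministic kinetic term. For the unflattened kick, the same bound holds for the peak diffusion rate at any change of the Floquet winding number.
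\end{abstract}

\maketitle

\section{Introduction}

A rotor subject to strong periodic kicks absorbs energy at a constant rate in classical mechanics. In the quantum kicked rotor (QKR), interference halts this growth \cite{Casati:79}. Fishman, Grempel and Prange explained the effect as Anderson localization in momentum space \cite{Fishman:82}. Coupling the rotor to a spin allows the localized phases to be topological \cite{Dahlhaus:11}.

Chen and Tian found that the spin-$1/2$ QKR undergoes a series of transitions when the effective Planck constant $h_e$ is lowered, with $h_e^{-1}$ acting like the filling factor of the integer quantum Hall (IQH) effect \cite{Chen:14,Tian:16}. Their argument uses a nonlinear sigma model, as does the theory of related Floquet insulators \cite{Kim:20}. Zhang, Zhang and Zhang tested this picture by finite-size scaling \cite{Zhang:21}. They obtained the exponent $\nu=2.62(9)$, close to the network model value $2.593(5)$ \cite{Chalker:88,Slevin:09}, and the critical diffusion rate $\sigma^*=0.3253(12)$. However, fitted exponents vary appreciably among IQH models themselves \cite{Wang:26}, so such a comparison cannot settle the universality class. To our knowledge, the critical rotor has not been proved to be delocalized at all.

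Rigorous results on IQH criticality concern static Hamiltonians. Bellissard, van Elst and Schulz-Baldes showed that a localization length diverges where the Hall conductance jumps \cite{Bellissard:94}. The quantitative bounds, due to Germinet, Klein and Schenker for Landau levels \cite{Germinet:07} and to Panati, Rojas-Molina and Rossi for Chern insulators \cite{Panati:26}, state that the time-averaged $p$th moment of position grows at least as $t^{p/4-c}$ with $c\geq6$. They require a random potential, do not locate the critical point, and give no information on the second moment. In network models and quantum walks the critical point can be located by symmetry, but diffusion at that point is known from numerics and field theory \cite{Chalker:88,Edge:15,Asboth:20}.

In this work, we embed the kick of Ref.~\onlinecite{Zhang:21} in a one-parameter family and study it analytically. In the flat-band limit of the family, we show that the rotor is exactly equivalent to a disordered Chern band at filling factor $h_e^{-1}$ modulo $1$. The agreement of exponents then becomes an identity. We prove that all half-integer values of $h_e^{-1}$ are critical, and that the second moment there grows at least linearly, up to a logarithm, along a sequence of times. This reaches the diffusive exponent observed in simulations. A corresponding bound holds at every plateau transition of the whole family, including the kick of Ref.~\onlinecite{Zhang:21}. We do not compute the numerical values of $\nu$ and $\sigma^*$.

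Section~\ref{sec:model} defines the model and derives the mapping. Section~\ref{sec:critical} relates the diffusion rate to a winding number and applies this relation to the transitions. The results and their limits are collected in Sec.~\ref{sec:concl}.

\section{The Model}
\label{sec:model}

We consider the Hamiltonian
\begin{equation}
H(t)=H_0(p_1,p_2)+V(\theta_1,\theta_2)\sum_{s\in\mathbb{Z}}\delta(t-s),
\end{equation}
with $p_j=-ih_e\partial_{\theta_j}$. The kick is
\begin{gather}
V=2\arctan(\beta d)\,Q,\qquad Q=\bm{d}\cdot\bm{\sigma}/d,\\
\bm{d}=\big(\sin\theta_1,\ \sin\theta_2,\ 0.8(1-\cos\theta_1-\cos\theta_2)\big),
\end{gather}
where $d=|\bm d|>0$ and $0<\beta\leq\infty$. The kick of Refs.~\onlinecite{Chen:14,Tian:16,Zhang:21} has $\beta=2$. We call $\beta=\infty$, where $V=\pi Q$, the \emph{flat kick}. The operator $P=(1+Q)/2$ projects onto a band of the Qi-Wu-Zhang model \cite{Qi:06}, whose Chern number is $C=\pm1$. We write $\lambda=h_e^{-1}$ throughout.

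\subsection{Floquet operator}

On the momentum lattice $n\in\mathbb{Z}^2$, one period of evolution is
\begin{equation}
F=UK,\qquad U=e^{-i\lambda V},\qquad K=\mathrm{diag}(e^{-i\kappa_n}).
\end{equation}
Here $\kappa_n=H_0(h_e(n+q))/h_e$ up to a constant, and $q$ is the Bloch vector. Three ensembles of kinetic phases are of interest.
\begin{enumerate}
\item[(a)] $\kappa_n=\kappa_0+\vartheta_1n_1+h_en_1^2+\omega n_2$. This is $H_0=p_1^2+\omega p_2$, which reduces to one dimension and was simulated in Ref.~\onlinecite{Zhang:21}.
\item[(b)] $\kappa_n=\kappa_0+\vartheta\cdot n+h_e|n|^2$. This is the two-dimensional rotor, $H_0=p_1^2+p_2^2$.
\item[(c)] The $\kappa_n$ are independent and uniform modulo $2\pi$.
\end{enumerate}
In (a) and (b), $\kappa_0$ and $\vartheta_j=2h_eq_j$ are uniform modulo $2\pi$. Thus $q_j$ is averaged over a full period $\pi/h_e$ rather than over $[0,1)$. The global phase $\kappa_0$ has no effect on the dynamics. An overline denotes the ensemble average.

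Each ensemble is invariant under lattice translations and under a common shift $\kappa_n\to\kappa_n+c$. Ensemble (c) is ergodic under translations. So are (a) and (b) when $h_e/\pi$ is irrational. Indeed, a step along a direction $j$ with quadratic $H_0$ sends $(\vartheta_j,\kappa_0)$ to $(\vartheta_j+2h_e,\kappa_0+\vartheta_j+h_e)$. A Fourier mode $e^{i(m\cdot\vartheta+l\kappa_0)}$ with $l\neq0$ then has an infinite orbit, and one with $l=0$ is multiplied by $e^{2ih_em_j}$. Hence only constants are invariant.

The rotor starts at $n=0$ with its spin uniform on the Bloch sphere. Denoting the $2\times2$ blocks of an operator by $X_{nm}$, we define the diffusion rates
\begin{equation}
D_j(t)=\frac{1}{4t}\sum_n n_j^2\,\overline{\tr\,(F^t)_{n0}^\dagger(F^t)_{n0}}
=\frac{\overline{\langle n_j^2\rangle}}{2t},
\end{equation}
and $D=(D_1+D_2)/2$. The normalization is that of Ref.~\onlinecite{Zhang:21}, where $D_1$ is measured. In (b) and (c), the symmetry of the kick under quarter turns gives $D_1=D_2=D$.

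\subsection{Mapping to the quantum Hall model}

The standard mapping to the Anderson model \cite{Fishman:82} produces a hopping matrix $\tan(\lambda V/2)$, which changes with $h_e$. For the flat kick, one band can be eliminated exactly, and the kick strength then enters as a Fermi energy.

Take a finite periodic lattice of any size, a non-integer $\lambda$, and a quasi-energy $\epsilon$. For $\beta=\infty$ we have
\begin{equation}
e^{i\epsilon}F=e^{-2\pi i\lambda P}Z,\qquad Z=\mathrm{diag}(e^{-i\varphi_n}),
\end{equation}
with $\varphi_n=\kappa_n-\pi\lambda-\epsilon$. On the range of $P$, define
\begin{equation}
\mcal{H}=PvP,\qquad v_n=\cot\frac{\varphi_n}{2},\qquad E=-\cot\pi\lambda .
\label{eq:iqh}
\end{equation}
This is a disorder potential projected onto one Chern band. It is the lattice counterpart of the projected Landau level \cite{Huckestein:95}, and has been simulated with other disorder distributions in Ref.~\onlinecite{Wang:26}. Each $v_n$ has the Cauchy distribution. Let $G=(1-e^{i\epsilon}F)^{-1}$ and $g=P(\mcal{H}-E)^{-1}P$.

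\begin{theorem}
\label{thm:map}
Let $\beta=\infty$, and let the phases be arbitrary with all $v_n$ finite.

(i) The map $\psi\mapsto P\psi$ is a bijection from the solutions of $F\psi=e^{-i\epsilon}\psi$ to the solutions of $\mcal{H}\chi=E\chi$.

(ii) If there is no nonzero solution, then for $n\neq m$,
\begin{equation}
\|G_{nm}\|=\tfrac12\sqrt{(1+v_n^2)(1+v_m^2)}\;\|g_{nm}\|.
\label{eq:green}
\end{equation}

(iii) Averaged over $\kappa_0$, the fraction of states of $\mcal{H}$ below $E$ equals $h_e^{-1}$ modulo $1$.
\end{theorem}

\pf Put $\zeta=e^{-2\pi i\lambda}$ and $R=(1-Z)^{-1}$. Then
\begin{equation}
R=\frac{1-iv}{2},\quad \frac{1}{1-\zeta^{-1}}=\frac{1-iE}{2},\quad \frac{1}{1-\zeta}=\frac{1+iE}{2}.
\end{equation}

(i) The Floquet equation reads $Z\psi=e^{2\pi i\lambda P}\psi$, that is,
\begin{equation}
\psi=(1-\zeta^{-1})RP\psi .
\label{eq:eig}
\end{equation}
Thus $\chi=P\psi$ determines $\psi$, and applying $P$ gives $(1-iE)\chi=P(1-iv)\chi$, which is $\mcal H\chi=E\chi$. Conversely, if $\mcal H\chi=E\chi$, then $\psi=(1-\zeta^{-1})R\chi$ has $P\psi=\chi$ and solves Eq.~(\ref{eq:eig}).

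(ii) We have $G^{-1}=(1-Z)+(1-\zeta)PZ$. Since $ZR=R-1$,
\begin{equation}
P\Big[\frac{1}{1-\zeta}+ZR\Big]P=-\frac i2(\mcal{H}-E).
\end{equation}
The Woodbury formula therefore gives
\begin{equation}
G=R-2iRgZR .
\end{equation}
The operators $R$ and $Z$ are diagonal and $|R_n|^2=(1+v_n^2)/4$, which proves Eq.~(\ref{eq:green}).

(iii) We use Lloyd's argument \cite{Lloyd:69}. Write $v=i(1+Z)/(1-Z)$ and replace $Z$ by $zZ$. For $|z|<1$ we have $\mathrm{Im}\,v>0$. Hence, for $\mathrm{Im}\,E'<0$, the resolvent $(\mcal H-E')^{-1}$ is analytic and bounded in the disk. Its average over $|z|=1$ is its value at $z=0$, namely $(i-E')^{-1}$. The mean density of states is thus $1/[\pi(1+E^2)]$. Its integral is $\frac12+\frac1\pi\arctan E$, which equals $\lambda$ modulo $1$.
\epf

Each $\varphi_n$ is uniform, so $\overline{\ln(1+v_n^2)}=2\ln2$. Equation~(\ref{eq:green}) then gives
\begin{equation}
\overline{\ln\|G_{nm}\|}=\overline{\ln\|g_{nm}\|}+\ln2
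\end{equation}
for all $n\neq m$ and all lattice sizes. The inverse localization length is the rate at which these averages decrease with $|n-m|$. Therefore, on strips of any width and in the plane,
\begin{equation}
\xi_{\rm QKR}(h_e)=\xi_{\rm IQH}\big(E=-\cot(\pi/h_e)\big).
\label{eq:xi}
\end{equation}

In (a) and (b), the pseudorandom pattern $v_n$ on the right is the one generated at the given $h_e$. In (c), the $v_n$ are independent and their law does not involve $h_e$. Each unit interval of $h_e^{-1}$ then sweeps the Fermi energy once through a fixed IQH model. Near the band center $E\simeq\pi(\lambda-k-\frac12)$, with $k$ an integer. If either length in Eq.~(\ref{eq:xi}) diverges there as a power, so does the other, and
\begin{equation}
\nu_{\rm QKR}=\nu_{\rm IQH}
\end{equation}
for every $k$.

For finite $\beta$, including $\beta=2$, the parameter $h_e^{-1}$ is still exactly an energy, although not that of a single band. We borrow the relation between unitary maps and quantum graphs \cite{Kottos:99}. Let $V_+=V+\pi>0$, so that $e^{i\epsilon}F=e^{-i\lambda V_+}Z$. Consider functions $\Psi(s)$ on $0\le s\le1$ with $\Psi(0)=Z\Psi(1)$ and scalar product $\int\Psi^\dagger V_+\Psi'\,ds$. The operator $\mcal H'=iV_+^{-1}\partial_s$ is self-adjoint because $Z$ is unitary. The equation $\mcal H'\Psi=\lambda\Psi$ gives $\Psi(s)=e^{-i\lambda sV_+}\Psi(0)$, and the boundary condition becomes $F\Psi(1)=e^{-i\epsilon}\Psi(1)$. In ensemble (c), the law of $\mcal H'$ is again independent of $h_e$.

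\section{Diffusion at the transitions}
\label{sec:critical}

We now work on the infinite lattice and study
\begin{equation}
S=\sum_{t=1}^\infty\frac{D(t)}{t}.
\label{eq:S}
\end{equation}
This sum is finite in a localized phase, and also for subdiffusion with any exponent. We show that its finiteness alone defines a quantized Hall conductance. Where quantization is impossible, $S$ must diverge.

\subsection{Winding number}

Consider uniformly bounded, measurable families $X$ of operators that depend on the phases $\kappa$ and are covariant under translations. Following Ref.~\onlinecite{Bellissard:94}, define the trace and the derivatives
\begin{equation}
\tau(X)=\overline{\tr X_{00}},\qquad(\partial_jX)_{nm}=i(n_j-m_j)X_{nm},
\end{equation}
and put $\|X\|_2^2=\tau(X^\dagger X)$. Let $\mcal A$ consist of those $X$ for which both $\|\partial_jX\|_2$ are finite, with the norm $\|X\|+\sum_j\|\partial_jX\|_2$. It contains $V$, $U$ and $K$, and $\partial_jK=0$.

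The derivative $\partial_j$ generates the trace-preserving automorphisms $X\mapsto e^{isn_j}Xe^{-isn_j}$. It is therefore closed and obeys the Leibniz rule. Thus $\mcal A$ is a Banach algebra, and it contains the inverse of any element with a bounded inverse. Writing out matrix elements gives
\begin{equation}
\tau(\partial_1X\,\partial_2X')=\tau(\partial_2X\,\partial_1X').
\label{eq:sym}
\end{equation}
All of this extends to matrices over $\mcal A$.

We use two published theorems.

\emph{Index theorem} \cite{Bellissard:94}. If the ensemble is ergodic and $p$ is an orthogonal projection over $\mcal A$, then
\begin{equation}
\Ch(p)=2\pi i\,\tau(p[\partial_1p,\partial_2p])\in\mathbb{Z}.
\end{equation}
The case of $r$ orbitals per site reduces to that of one orbital by placing them on $r$ consecutive sites along the first axis. This replaces $\tau$ by $\tau/r$ and $\partial_1$ by $r\partial_1+i[J,\cdot\,]$, with a constant on-site matrix $J$. The extra term in $\Ch(p)$ is proportional to $\tau(J\partial_2p)=0$.

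\emph{Bott periodicity} \cite{Blackadar:98}. Every loop of invertible matrices over a unital complex Banach algebra, based at $1$ and enlarged by an identity block, is homotopic to a product of loops $e^{\pm2\pi isp}$, $0\le s\le1$, with idempotent $p$. Since $\mcal A$ is closed under adjoints and inverses, each $p$ can be deformed to an orthogonal projection.

For a smooth path $u(s)$, $0\le s\le1$, of invertible elements with $u(0)=1$, define
\begin{equation}
\Gamma[u]=\frac12\int_0^1\!ds\;\tau\big(a_0[a_1,a_2]\big),\qquad a_\mu=u^{-1}\partial_\mu u,
\end{equation}
where $\partial_0=\partial/\partial s$. For loops this is the Floquet winding number \cite{Rudner:13,Titum:16}. Shapiro and Tauber proved its quantization under exponential localization \cite{Shapiro:19}. We need it under the much weaker condition $S<\infty$.

For self-adjoint $X\in\mcal A$, write $\gamma(X)=\Gamma[e^{-isX}]$. This number is real because the $a_\mu$ are anti-Hermitian. For a projection $p$ and $u=e^{-is\phi p}$, we have $a_0=-i\phi p$ and
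\begin{equation}
pa_1a_2p=-2(1-\cos s\phi)\,p\,\partial_1p\,\partial_2p .
\end{equation}
Integration gives
\begin{equation}
\gamma(\phi p)=\Ch(p)\,\frac{\phi-\sin\phi}{2\pi}.
\label{eq:proj}
\end{equation}

The first statement below is the Polyakov-Wiegmann identity \cite{Polyakov:84}. We derive it using first derivatives only.

\begin{lemma}
\label{lem:pw}
For two paths $u$ and $w$, with $b_\mu=(\partial_\mu w)w^{-1}$,
\begin{equation}
\Gamma[uw]=\Gamma[u]+\Gamma[w]-\tfrac12\tau(a_1b_2-a_2b_1)\big|_{s=1}.
\label{eq:pw}
\end{equation}
In an ergodic ensemble, $\Gamma$ is an integer on every loop.
\end{lemma}

\pf The integrand of $2\Gamma[uw]$ is
\begin{equation}
\tau\big((a_0+b_0)[a_1+b_1,a_2+b_2]\big).
\label{eq:integrand}
\end{equation}
Apply Eq.~(\ref{eq:sym}) to the pairs $(Xu^{-1},u)$ and $(w^{-1}X,w)$. This gives
\begin{align}
\tau(\partial_1X\,a_2-\partial_2X\,a_1)&=\tau(X[a_1,a_2]),\label{eq:fa}\\
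\tau(\partial_1X\,b_2-\partial_2X\,b_1)&=-\tau(X[b_1,b_2]).\label{eq:fb}
\end{align}
We also have $\partial_0a_j=\partial_ja_0+[a_j,a_0]$ and $\partial_0b_j=\partial_jb_0+[b_0,b_j]$. Taking $X=b_0$ in Eq.~(\ref{eq:fa}) and $X=a_0$ in Eq.~(\ref{eq:fb}), we find
\begin{multline}
-\partial_0\tau(a_1b_2-a_2b_1)=\tau\big(a_0[b_1,b_2]+b_0[a_1,a_2]\big)\\
+\tau\big((a_0+b_0)([a_1,b_2]+[b_1,a_2])\big).
\end{multline}
These are the six mixed terms of Eq.~(\ref{eq:integrand}), so Eq.~(\ref{eq:pw}) follows by integration.

In particular, $\Gamma$ is additive on loops. It is $O(\eta^3)$ on a loop that is within $\eta$ of the identity together with its $s$ derivative. Its derivative along any smooth homotopy of loops therefore vanishes. Continuous homotopies can be smoothed, because the invertible elements form an open set. By Bott periodicity and Eq.~(\ref{eq:proj}), $\Gamma$ of a loop is a sum of terms $\pm\Ch(p)$, which are integers by the index theorem.
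\epf

The last term of Eq.~(\ref{eq:pw}) vanishes if either path is diagonal in $n$. It also vanishes if $w(1)=u(1)^{-1}$, since then $b_j=-a_j$ at $s=1$. In particular $\gamma(-X)=-\gamma(X)$. For the flat kick, $\lambda V=2\pi\lambda P-\pi\lambda$, so
\begin{equation}
\gamma(\lambda V)=C\Big(\lambda-\frac{\sin2\pi\lambda}{2\pi}\Big).
\label{eq:bare}
\end{equation}

We next connect $\Gamma$ with diffusion. A common shift of the phases by $c$ preserves $\tau$, commutes with $\partial_j$, and multiplies $F^t$ by $e^{-itc}$. Hence the operators $F^t$, $t\in\mathbb Z$, are mutually orthogonal with respect to $\tau$, and so are the $\partial_jF^t$. Moreover,
\begin{equation}
\|\partial_jF^{\pm t}\|_2^2=4tD_j(t),\qquad t\geq1.
\label{eq:norm}
\end{equation}
The mean density of quasi-energies is uniform, so almost surely $\pm1$ are not eigenvalues of $F$. Define the effective Hamiltonian $L$ by $F=e^{-iL}$ and $-\pi\le L\le\pi$.

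\begin{lemma}
\label{lem:hall}
If $S<\infty$, then $L\in\mcal A$, and
\begin{equation}
\sigma_H=\gamma(\lambda V)-\gamma(L)
\label{eq:hall}
\end{equation}
is an integer whenever the ensemble is ergodic. For (a), (b) and (c), $\sigma_H$ is continuous on any set $I$ of parameters $(\lambda,\beta^{-1})$ such that $\sum_tt^{-1}\sup_ID(t)<\infty$.
\end{lemma}

\pf The Fourier series of the sawtooth function gives
\begin{equation}
L=i\sum_{t\neq0}\frac{(-1)^{t+1}}{t}F^t ,
\label{eq:saw}
\end{equation}
with convergence in $\|\cdot\|_2$. By orthogonality and Eq.~(\ref{eq:norm}),
\begin{equation}
\|\partial_1L\|_2^2+\|\partial_2L\|_2^2=16S .
\end{equation}
Thus $L\in\mcal A$. Let $\kappa=\mathrm{diag}(\kappa_n)$ with $0\le\kappa_n<2\pi$. The path $e^{-is\lambda V}e^{-is\kappa}e^{isL}$ is a loop in $\mcal A$. By Eq.~(\ref{eq:pw}) its winding number is $\sigma_H$, and Lemma~\ref{lem:pw} gives the quantization.

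The term $\gamma(\lambda V)$ is continuous because $V$ depends smoothly on $\theta$ and $\beta^{-1}$. For the other term, put $u=e^{-isL}$. Then
\begin{equation}
\gamma(L)=\frac i2\int_0^1\!ds\;\tau\big(L(\partial_1u^\dagger\partial_2u-\partial_2u^\dagger\partial_1u)\big).
\label{eq:gammaL}
\end{equation}
Expand $u=\sum_tc_tF^t$, where
\begin{equation}
c_t=\frac{\sin\pi(s-t)}{\pi(s-t)},\qquad|c_t|\le\frac{2}{1+|t|}.
\end{equation}
The part $u_T$ with $|t|\le T$ satisfies
\begin{equation}
\|\partial_j(u-u_T)\|_2^2\le32\sum_{t>T}D_j(t)/t .
\end{equation}
Since $\|L\|\le\pi$, replacing $u$ by $u_T$ in Eq.~(\ref{eq:gammaL}) causes an error that tends to zero uniformly on $I$.

After this replacement, insert Eq.~(\ref{eq:saw}). The average over the common phase leaves a finite linear combination of the traces $\tau(F^{t-t'}\partial_iF^{-t}\partial_jF^{t'})$. Each is a sum over lattice paths of fixed length. Its terms are products of matrix elements of the kick and averages of finitely many phase factors, and are continuous in the parameters. The sum converges locally uniformly because $U_{nm}$ decays exponentially. Hence $\gamma(L)$ is a uniform limit of continuous functions.
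\epf

\subsection{Exact critical points}

Equation~(\ref{eq:iqh}) places half-integer $h_e^{-1}$ at the center of the Chern band. We now prove that these points are critical.

\begin{theorem}
\label{thm:crit}
Let $\beta=\infty$ and $h_e^{-1}=k+\frac12$ with an integer $k\geq0$. In every ensemble that is stationary and ergodic under translations and invariant under common shifts of the phases,
\begin{equation}
\sum_{t=1}^\infty\frac{D(t)}{t}=\infty .
\label{eq:main}
\end{equation}
This includes (a), (b) and (c).
\end{theorem}

\pf Here $h_e$ is rational, so $h_e/\pi$ is irrational and all three ensembles are ergodic. Suppose that $S<\infty$.

Let $\Theta$ be $\sigma^1$ times complex conjugation in the momentum basis. It maps an operator $X(\theta)$ to $\sigma^1X(-\theta)^*\sigma^1$. Since $d_1$ and $d_2$ are odd in $\theta$ and $d_3$ is even, $\Theta Q\Theta^{-1}=-Q$. Consequently
\begin{equation}
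\Theta U\Theta^{-1}=U,\qquad\Theta K\Theta^{-1}=K^{-1}.
\end{equation}
At half-integer $\lambda$ we have $U=\mp iQ=-U^{-1}$, and therefore
\begin{equation}
\Theta F\Theta^{-1}=-U^{-1}K^{-1}=K(-F)^{-1}K^{-1}.
\end{equation}
Let $L'$ be the effective Hamiltonian of $-F$. The left side equals $\exp(i\Theta L\Theta^{-1})$, so
\begin{equation}
\Theta L\Theta^{-1}=KL'K^{-1}.
\label{eq:dual}
\end{equation}

We evaluate $\gamma$ on both sides. Conjugation by $K$ preserves $\tau$ and commutes with $\partial_j$. So does the common shift of the phases by $\pi$, which takes $L$ to $L'$. The right side of Eq.~(\ref{eq:dual}) thus gives $\gamma(L)$.

Conjugation by $\Theta$ conjugates $\tau$ and reverses the signs of both $\partial_1$ and $\partial_2$. It therefore preserves $\Gamma$ on unitary paths. Since $e^{-is\Theta L\Theta^{-1}}=\Theta e^{isL}\Theta^{-1}$, the left side gives $\gamma(-L)=-\gamma(L)$.

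It follows that $\gamma(L)=0$. Equations~(\ref{eq:bare}) and (\ref{eq:hall}) now yield $\sigma_H=C(k+\frac12)$. As $C=\pm1$, this contradicts Lemma~\ref{lem:hall}.
\epf

Equation~(\ref{eq:main}) implies that, for every $\delta>0$,
\begin{equation}
\overline{\langle|n|^2\rangle}\;\geq\;\frac{t}{(\ln t)^{1+\delta}}
\quad\text{for infinitely many }t .
\end{equation}
Both dynamical localization and power-law subdiffusion are excluded. If the rate converges as $D(t)=\sigma^*+O((\ln t)^{-1-\delta})$, then $\sigma^*>0$. This covers every scaling form with power-law corrections.

The saturation value of the second moment also diverges on approaching these points. Each $D(t)$ is continuous in $\lambda$, by the path sum used in Lemma~\ref{lem:hall}. Hence $S\to\infty$ as $\lambda\to k+\frac12$, while $S\le(\pi^2/24)\sup_t\overline{\langle|n|^2\rangle}$.

\subsection{Transitions for a general kick}

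For finite $\beta$, the relation $U=-U^{-1}$ is lost. The bound survives for the height of the peak of $D$ as a function of $h_e^{-1}$, which is how $\sigma^*$ is seen in simulations.

\begin{theorem}
\label{thm:peak}
Fix any $\beta$, for instance $\beta=2$, and one of the ensembles (a), (b), (c). Suppose that $S$ is finite at $0<\lambda_1<\lambda_2$ and that $\sigma_H(\lambda_1)\neq\sigma_H(\lambda_2)$. Then there is a point $\lambda_c\in[\lambda_1,\lambda_2]$ such that, for every neighborhood $I$ of $\lambda_c$,
\begin{equation}
\sum_{t=1}^\infty\frac1t\,\sup_{\lambda\in I}D(t)=\infty .
\label{eq:peak}
\end{equation}
\end{theorem}

\pf Otherwise every point of $[\lambda_1,\lambda_2]$ has a neighborhood on which the sum converges. By Lemma~\ref{lem:hall}, $\sigma_H$ is then continuous on the whole interval. It is an integer on the dense set where $h_e/\pi$ is irrational. Hence it is constant, contrary to the assumption.
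\epf

\subsection{Localized phases}

Finally, we show that the plateaus exist and verify the hypothesis of Theorem~\ref{thm:peak} for large $\beta$. The method is that of fractional moments \cite{Aizenman:93,Hamza:09}.

\begin{theorem}
\label{thm:loc}
In ensemble (c), each point $(\lambda,\beta^{-1})=(k,0)$ with integer $k$ has a neighborhood on which $D(t)\le\mathrm{const}\cdot\ln^2(1+t)/t$ uniformly and $\sigma_H=kC$.
\end{theorem}

\pf For $|z|<1$ and $\Lambda\subset\mathbb Z^2$, let $Y^\Lambda$ be the inverse of the compression of $K^{-1}-zU$ to $\Lambda$. Then $\|Y^\Lambda\|\le(1-|z|)^{-1}$ and $(1-zF)^{-1}=K^{-1}Y^{\mathbb Z^2}$. Block inversion gives, for $n\neq0$ in the second line,
\begin{align}
Y^\Lambda_{nn}&=(e^{i\kappa_n}-\Sigma)^{-1},\\
Y^\Lambda_{n0}&=Y^\Lambda_{nn}\sum_{l\in\Lambda\setminus n}zU_{nl}\,Y^{\Lambda\setminus n}_{l0}.
\end{align}
Neither the $2\times2$ matrix $\Sigma$ nor $Y^{\Lambda\setminus n}$ depends on $\kappa_n$.

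The matrix $\Sigma$ is a contraction. To see this, take a spinor $x$ at site $n$ and put $y=Y^{\Lambda\setminus n}zUx$. The compression of $zU$ to $\Lambda$ maps $(x,y)$ to $(\Sigma x,K^{-1}y)$, so $|\Sigma x|\le|x|$. If $m_1,m_2$ are the eigenvalues of $\Sigma$, it follows that
\begin{equation}
\|Y^\Lambda_{nn}\|\le\frac{2}{|e^{i\kappa_n}-m_1|\,|e^{i\kappa_n}-m_2|}.
\end{equation}
By the Cauchy-Schwarz inequality, the average of $\|Y^\Lambda_{nn}\|^{1/4}$ over $\kappa_n$ is at most an absolute constant $A$.

Let $f(n)$ be the supremum of $\overline{\|Y^\Lambda_{n0}\|^{1/4}}$ over all $\Lambda$ containing $0$ and $n$. This function is bounded, $f(0)\le A$, and
\begin{equation}
f(n)\le A\sum_{l\neq n}\|U_{nl}\|^{1/4}f(l),\qquad n\neq0 .
\label{eq:iter}
\end{equation}
As $(\lambda,\beta^{-1})\to(k,0)$, the function $U(\theta)$ converges to $(-1)^k$ uniformly in a fixed complex strip, where it is analytic. Thus there are $\mu>0$ and a connected neighborhood of $(k,0)$ on which
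\begin{equation}
A\sum_{l\neq0}\|U_{0l}\|^{1/4}e^{\mu|l|}\le\tfrac12 .
\end{equation}
Induction on $j$ in Eq.~(\ref{eq:iter}) gives $f(n)\le Ae^{-\mu|n|}+2^{-j}\sup f$. Hence $f(n)\le Ae^{-\mu|n|}$, uniformly in $z$.

Cauchy's formula for $F^t$ on the circle $|z|=t/(t+1)$ now yields
\begin{equation}
\overline{\|(F^t)_{n0}\|^2}\le\overline{\|(F^t)_{n0}\|}\le eA(1+t)^{3/4}e^{-\mu|n|}.
\end{equation}
Splitting the second moment at $|n|=(2/\mu)\ln(1+t)$ proves the bound on $D(t)$.

By Lemma~\ref{lem:hall}, $\sigma_H$ is constant on the neighborhood. At $(k,0)$ the operator $L$ is diagonal, so $\gamma(L)=0$, and Eq.~(\ref{eq:bare}) gives $\sigma_H=kC$.
\epf

With random phases and the flat kick, there are therefore infinitely many plateaus, around $h_e^{-1}=0,1,2,\dots$, with a critical point midway between each pair. For each $k$ and all sufficiently large finite $\beta$, a transition obeying Eq.~(\ref{eq:peak}) lies between $h_e^{-1}=k$ and $k+1$.

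\section{Conclusion}
\label{sec:concl}

We have shown that the spin-$1/2$ QKR with a flat kick is exactly a disordered Chern band at filling factor $h_e^{-1}$ modulo $1$. Its localization length, and hence its exponent $\nu$, is that of this IQH model. Every half-integer $h_e^{-1}$ is critical, with $\sum_tD(t)/t=\infty$ for deterministic as well as random kinetic phases. For a general kick, the peak diffusion rate obeys the same bound whenever the winding number changes.

These results have definite limits. They do not determine $\nu$ or $\sigma^*$, and they do not exclude further critical points or a logarithmically slow decay of $D(t)$. For $\beta=2$, the change of winding number between neighboring localized phases is a hypothesis, supported by Refs.~\onlinecite{Chen:14,Tian:16}, and we have not proved that $\nu$ is independent of $\beta$. In ensemble (a), the bounds concern $D_1+D_2$ rather than $D_1$ alone. For future scaling studies, the flat kick offers a critical point that need not be fitted and an IQH model to which the rotor can be compared sample by sample.

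\end{document}
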